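\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\sM}{\mathscr M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\lc}{\lesssim}
\newcommand{\gc}{\gtrsim}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Lacunary maximal functions on $H^1$]
{Lacunary maximal functions on $H^1$\\ without optimal smoothing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the $H^1\to L^{1,\infty}$ theorem of Seeger and Wright on lacunary
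maximal operators in two ways. For general measures, their covering and
smoothing hypotheses can be replaced by a Dini condition on approximation in
total variation. For convex hypersurfaces in any dimension, with no smoothness
assumption, it suffices that the logarithm of the mean curvature be integrable.
We show that neither integral condition can be weakened, and that convexity
cannot be omitted from the second result.
\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite Borel measure with compact support in $\R^d$, let $\mu_k$
be its image under $y\mapsto 2^ky$, and put $\sM f=\sup_{k\in\Z}|f*\mu_k|$. We
study the inequality
\begin{equation}\label{weak}
\|\sM f\|_{L^{1,\infty}(\R^d)}\lc \|f\|_{H^1(\R^d)} .
\end{equation}
Christ \cite{christ} proved it for the sphere. Lai and Liu \cite{lailiu} have
recently shown that in this case $H^1$ cannot be replaced by $L^1$. Power decay of
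$\widehat\mu$ does not imply \eqref{weak}, by examples of Zhou \cite{zhou}, Cen,
Hong and Wu \cite{chw}, and Fu, Wang and Zhu \cite{fwz}.

{\it Notation.} We write $|E|$ for Lebesgue measure and $\|\nu\|$ for total
variation. Fix $\beta_\circ\in C_c^\infty(-1,1)$ with $\beta_\circ=1$ on
$[-\frac12,\frac12]$, and set $\eta(\xi)=\beta_\circ(|\xi|)-\beta_\circ(2|\xi|)$.
For $j\in\Z$ the operator $P_j$ has multiplier $\eta(2^{-j}\xi)$, and
$\widetilde P_j=P_{j-1}+P_j+P_{j+1}$.

\subsection*{A Dini condition}
Fix $0<s<d$, $1<p\le2$ and a ball containing $\supp\mu$. Let $\mathfrak S(R)$ be
the set of complex measures $\nu$ supported in this ball such that
\begin{gather}
\text{$\supp\nu$ is covered by at most $R\rho^{s-d}$ balls of radius $\rho$},
\quad 0<\rho<1,\label{cover}\\
\|P_j(f*\nu)\|_p\le R\,2^{-j(d-s)(1-1/p)}\|f\|_p,\quad j>0.\label{smooth}
\end{gather}
Extending results of Oberlin \cite{oberlin} and Heo \cite{heo1}, Seeger and
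Wright \cite[Theorem 1.1]{sw} proved \eqref{weak} when $\mu\in\mathfrak S(R)$ for
some $R$. Their theorem covers hypersurfaces whose Gaussian curvature vanishes to
at most finite order and, by \cite{klo}, curves of finite type; see the survey
\cite{rs}. It is enough that $\mu$ can be approximated by such measures, even at
a very slow rate.

\begin{theorem}\label{dini}
Let $e_\mu(R)=\inf\{\|\mu-\nu\|:\nu\in\mathfrak S(R)\}$. If
\begin{equation}\label{dinicond}
\int_1^\infty e_\mu(R)\,\frac{dR}{R}<\infty,
\end{equation}
then \eqref{weak} holds.
\end{theorem}

{\it Example.} Let $\sigma$ be surface measure on a smooth hypersurface with
Gaussian curvature $K$, and let $\mu=\chi\sigma$ with $\chi\in C_c^\infty$. By
stationary phase, the Fourier transform of $(1-\beta_\circ(K/t))\mu$ is
$O(t^{-C}|\xi|^{-(d-1)/2})$ for $0<t<1$. Hence \eqref{dinicond} holds, with $s=1$
and $p=2$, as soon as $\log|K|$ is integrable on $\supp\mu$.

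\subsection*{Convex hypersurfaces}
For a cylinder, \eqref{smooth} fails by a power of $2^j$. Our main result shows
that on convex hypersurfaces the smoothing need not match the dimension at all.
Let $\Omega\subset\R^d$, $d\ge2$, be any convex body and let $\sigma$ be surface
measure on $\partial\Omega$. By Alexandrov's theorem the principal curvatures
exist almost everywhere. We denote their sum by $\kappa$.

\begin{theorem}\label{convex}
Let $\mu=\chi\sigma$ with $\chi$ Lipschitz. Suppose that
\begin{equation}\label{szego}
\int_U\log^+\frac1\kappa\,d\sigma
=\int_0^1\sigma\{y\in U:\kappa(y)<t\}\,\frac{dt}t<\infty
\end{equation}
for a neighborhood $U$ of $\supp\mu$ in $\partial\Omega$. Then \eqref{weak} holds.
\end{theorem}

By interpolation with $L^\infty$, both theorems also give $L^q$ bounds for all
$q>1$.

{\it Examples.} (i) On a smooth convex hypersurface with no hyperplane of
infinite order of contact, $\kappa$ vanishes to finite order and \eqref{szego}
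holds. So problem (b) following \cite[Theorem 1.1]{sw}, which asks for
\eqref{weak} on manifolds of finite type, has a positive answer for all convex
hypersurfaces. The graph of $x_1^2+\psi(x_2,\dots,x_{d-1})$ is admissible for
every convex function $\psi$.

(ii) Circular cylinders and cones are covered in all dimensions $d\ge3$. A
cylinder was treated in unpublished notes of Tao (see \cite{sw}), and cones in
dimensions $d\ge5$ by Heo \cite{heo3}.

(iii) The graph of $1+\exp(-|x|^{-a})$ near $x=0$ is covered for $a<d-1$. Here
$\widehat\mu$ has no power decay.

\subsection*{Sharpness}
No weaker bound on the distribution function of $\kappa$, or on $e_\mu$, is
sufficient.

\begin{theorem}\label{sharp}
Let $d\ge2$ and let $\varrho:(0,1]\to(0,\infty)$ be nondecreasing, with
$\int_0^1\varrho(t)\,dt/t=\infty$. There is a convex body in $\R^d$ with
$\sigma\{\kappa<t\}\le\varrho(t)$ for all small $t$, such that \eqref{weak} fails
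for $\mu=\sigma$. If $d=2$, $s=1$ and $p=2$, then also
$e_\sigma(R)\le\varrho(1/R)$ for all large $R$.
\end{theorem}

Thus the bound $\sigma\{\kappa<t\}\le\varrho(t)$ for small $t$ implies
\eqref{weak} for all convex bodies if and only if
$\int_0^1\varrho(t)\,dt/t<\infty$. Convexity is needed as well, even for smooth
surfaces of finite type.

\begin{proposition}\label{nonconvex}
There is a $C^\infty$ surface in $\R^3$ with positive mean curvature, and a smooth
compactly supported density on it, for which \eqref{weak} fails.
\end{proposition}

\noindent{\it Open problem.} We do not characterize the individual convex bodies
for which \eqref{weak} holds. Theorem \ref{graph} below is more general than
Theorem \ref{convex}, and it includes curves with $\kappa=0$ almost everywhere. Is
there a geometric condition that is necessary and sufficient for each body?

\medskip
{\it This paper.} Theorem \ref{dini} is proved in \S\ref{sdini}. The proof
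combines the method of \cite{christ} and \cite{sw} with an idea of Seeger, Tao and
Wright \cite{stw}, namely to use the trivial $L^1$ bound on logarithmically many
scales. Theorem \ref{convex} is proved in \S\ref{sgeom} and \S\ref{sweak}. There
the critical scale of an atom depends on a direction and on the positions of the
other atoms, and optimal smoothing is replaced by a covering lemma for nested
convex sets. Our decomposition of $\mu$ is related to those in \cite{sss} and
\cite{sz}, and its geometry to the caps of \cite{bnw} and the cap coverings of
\cite{bl}. Theorem \ref{sharp} is proved in \S\ref{ssharp} and Proposition
\ref{nonconvex} in \S\ref{snon}. For other work on lacunary maximal operators over
convex boundaries see \cite[Theorem 1.2]{sw} and \cite{cw}.

\section{Proof of Theorem \ref{dini}}\label{sdini}

{\it Atoms.} Write $f=\sum_Q\la_Qa_Q$, where $Q$ runs over the dyadic cubes,
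$\la_Q\ge0$, $\|\la\|:=\sum\la_Q\lc\|f\|_{H^1}$, and
\[
\supp a_Q\subset 3Q,\qquad |a_Q|\le|Q|^{-1},\qquad \textstyle\int a_Q=0 .
\]
This follows from the usual atomic decomposition \cite[Ch.~III]{stein} by merging
atoms attached to the same cube. Let $c_Q$ be the center of $Q$ and $2^{L(Q)}$ its
sidelength. We may assume that only finitely many $Q$ and $k$ occur. For
$k\le L(Q)$ we have $|a_Q*\mu_k|\lc|Q|^{-1}1_{CQ}$, so these terms are controlled
in $L^1$. By homogeneity, \eqref{weak} reduces to
\begin{equation}\label{goal}
\big|\{\sup_k|F_k|>1\}\big|\lc\|\la\|,\qquad
F_k=\sum_{L(Q)<k}\la_Q\,a_Q*\mu_k .
\end{equation}
This reduction is valid for every $\mu$.

{\it The weak type inequality.} Let $R_i=2^{2^i}$ for $i\ge0$. Taking differences
of nearly best approximations from $\mathfrak S(R_i)$, we obtain from
\eqref{dinicond}
\[
\mu=\sum_i\mu^i,\qquad \mu^i\in\mathfrak S(2R_i),\qquad
\sum_i2^i\|\mu^i\|<\infty .
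\]
By interpolation with $L^1$ we may decrease $p$ so that $\gamma=(d-s)(1-1/p)<1$.
For all $j,k\in\Z$ we then have
\begin{equation}\label{scaled}
\|P_j(g*\mu^i_k)\|_p\lc R_i2^{-(j+k)\gamma}\|\widetilde P_jg\|_p ,
\end{equation}
the case $j+k\le0$ being trivial. Put $A=2p/(p-1)$ and
\[
h(Q,k)=2^{-(k-L(Q))(d-s)}\la_Q/|Q| .
\]
Call the term $\la_Qa_Q*\mu^i_k$ heavy if $h(Q,k)>R_i^A$, light if
$h(Q,k)\le R_i^{-A}$, and intermediate otherwise.

By \eqref{cover} the support of this term has measure $\lc R_i\la_Q/h(Q,k)$.
Summing a geometric series in $k$, we see that the heavy terms are supported in a
set of measure $\lc\sum_iR_i^{1-A}\|\la\|\lc\|\la\|$. For given $Q$ and $i$ there
are $O(2^i)$ intermediate terms. Hence the $L^1$ norms of all intermediate terms
add up to $O(\|\la\|)$.

Fix $i$, and let $b_{k,L}$ be the sum of those $\la_Qa_Q$ with $L(Q)=L<k$ which
give light terms. The cubes $3Q$ of one size have bounded overlap, and $a_Q$ is the
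divergence of a vector field bounded by $C2^L|Q|^{-1}1_{3Q}$. Thus
\[
\|\widetilde P_{n-L}b_{k,L}\|_p\lc\min(1,2^n)
\Big(\sum_{L(Q)=L,\ \mathrm{light}}\la_Q^p|Q|^{1-p}\Big)^{1/p},\qquad n\in\Z .
\]
We use \eqref{scaled} and the inequality
$\|\sum_jP_jg_j\|_p^p\lc\sum_j\|P_jg_j\|_p^p$. Since $0<\gamma<1$, we get
\begin{align*}
\Big\|\sum_Lb_{k,L}*\mu_k^i\Big\|_p
&\le\sum_n\Big\|\sum_LP_{n-L}(b_{k,L}*\mu^i_k)\Big\|_p\\
&\lc R_i\Big(\sum_{Q\ \mathrm{light}}\la_Qh(Q,k)^{p-1}\Big)^{1/p}.
\end{align*}
The $\ell^p$ norm in $k$ of the right side is $\lc R_i^{-1}\|\la\|^{1/p}$. Summing
in $i$ and applying Chebyshev's inequality gives \eqref{goal}. \qed

\section{Proof of Theorem \ref{convex}: decomposition of the measure}\label{sgeom}

Let $\phi:\R^{d-1}\to\R$ be convex, with $\phi(x)/|x|\to\infty$ as
$|x|\to\infty$. Put $X(x)=(x,\phi(x))$ and, for $m\ge0$,
\begin{gather*}
q_x(v)=\phi(x+v)+\phi(x-v)-2\phi(x),\\
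M_m(x)=\{v:q_x(v)\le2^{-m}\},\qquad \Lambda_m(x)=|M_m(x)| .
\end{gather*}
The sets $M_m(x)$ are symmetric convex bodies, bounded locally uniformly in $x$,
and $M_{m+1}\subset M_m\subset2M_{m+1}$. We shall prove the following.

\begin{theorem}\label{graph}
Suppose there are $0<\eps\le1$ and $N\in L^1_{\rm loc}(\R^{d-1})$ such that
\begin{equation}\label{shrink}
\Lambda_{m+n}(x)\le2^{N(x)-\eps n}\Lambda_m(x),\qquad m,n\ge0,
\end{equation}
for almost every $x$. Let $\mu$ be the image under $X$ of
$\Phi(x,\nabla\phi(x))\,dx$, where $\Phi$ is Lipschitz with compact support. Then
\eqref{weak} holds.
\end{theorem}

For instance, let $d=2$ and let $\phi''$ be a doubling measure, possibly singular.
Then $q_x(2v)\lc q_x(v)$, and \eqref{shrink} holds with constant $N$.

\begin{proof}[Theorem \ref{graph} implies Theorem \ref{convex}]
After a partition of unity and a rotation, $\mu$ is supported on the graph of a
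convex Lipschitz function over a ball $|x-x_0|<\rho_0$, and this graph lies in $U$.
Extend the function to a convex Lipschitz function on $\R^{d-1}$ and add
$(|x-x_0|-\rho_0)_+^2$. Call the result $\phi$. The density $u$ of the absolutely
continuous part of the measure $\Delta\phi$ is comparable to $\kappa$ in the ball,
and is at least $2$ outside it. Hence $\log^+(1/u)\in L^1$.

Let $\kappa^*(x)$ and $\kappa_*(x)$ be the supremum and the infimum of the averages
of $\Delta\phi$ over the balls $B(x,t)$, $t\le2$. By the Hardy--Littlewood theorem
$\log^+\kappa^*\in L^1_{\rm loc}$. If $\kappa_*(x)<\alpha$, then $u<2\alpha$ on
half of some ball centered at $x$. So $|\{\kappa_*<\alpha\}|\lc|\{u<2\alpha\}|$,
and $\log^+(1/\kappa_*)\in L^1$.

The mean of $q_x$ over the sphere $|v|=\rho$ equals
$c\int_0^\rho t^{2-d}\Delta\phi(B(x,t))\,dt$. Since $q_x$ is nonnegative and
convex, it follows that
$\kappa_*\rho^2\lc\sup_{|v|\le\rho}q_x(v)\lc\kappa^*\rho^2$ for $\rho\le1$.
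Therefore the inradius $\rho_m$ of $M_m(x)$ satisfies, locally uniformly in $x$,
\begin{equation}\label{inrad}
2^{-m/2}(1+\kappa^*)^{-1/2}\lc\rho_m\lc2^{-m/2}\kappa_*^{-1/2}.
\end{equation}
Now $M_{m+n}$ lies in the intersection of $M_m$ with a central slab of width
$2\rho_{m+n}$. Hence
$\Lambda_{m+n}/\Lambda_m\lc\rho_{m+n}/\rho_m
\lc2^{-n/2}((1+\kappa^*)/\kappa_*)^{1/2}$, which gives \eqref{shrink}.
\end{proof}

We turn to Theorem \ref{graph}. Constants may depend on $\phi,\Phi,\eps,N$. The
lower bound in \eqref{inrad} and the local integrability of $\log^+\kappa^*$ hold
for every convex $\phi$. Enlarging $N$, we may therefore assume that its values are
positive integers and that
\begin{equation}\label{ball}
M_m(x)\supset c\,2^{-(m+N(x))/2}\,\B .
\end{equation}
Here $\B$ is the closed unit ball of $\R^{d-1}$. For symmetric convex bodies we
write $V\sim V'$ if $cV\subset V'\subset CV$. Where $\phi$ is differentiable, put
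\[
B_m(x)=\{(v,t):v\in M_m(x),\ |t-\nabla\phi(x)\cdot v|\le2^{-m}\}\subset\R^d .
\]
Then $B_{m+1}\subset B_m\subset2B_{m+1}$. From now on we ignore the null set where
$\phi$ is not differentiable or \eqref{shrink} fails.

\medskip
{\it A partition of the slopes.} For $\ell\in\R^{d-1}$ let $\phi_\ell$ be the
function $\phi(x)-\ell\cdot x$ minus its minimum, and let $x_\ell$ be a zero of
$\phi_\ell$. Define
\[
S(\ell,\delta)=\{\phi_\ell\le\delta\},\qquad
\|p\|_{\ell,\delta}=\delta^{-1}\sup_{x,y\in S(\ell,\delta)}p\cdot(x-y).
\]
By convexity $S(\ell,t\delta)-x_\ell\subset t(S(\ell,\delta)-x_\ell)$ for $t\ge1$.
Thus
\begin{equation}\label{norm}
|p\cdot(x-x_\ell)|\le\|p\|_{\ell,\delta}\max(\delta,\phi_\ell(x)).
\end{equation}
Suppose that $\|\ell'-\ell\|_{\ell,\delta}\le\frac12$. We have
$\phi_{\ell'}(x)=\phi_\ell(x)-(\ell'-\ell)\cdot(x-x_\ell)+\phi_{\ell'}(x_\ell)$,
and \eqref{norm} shows that $0\le\phi_{\ell'}(x_\ell)\le\delta/2$. Consequently
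\begin{equation}\label{slow}
\tfrac12(\phi_\ell+\delta)\le\phi_{\ell'}+\delta\le2(\phi_\ell+\delta),
\end{equation}
and the norms at $\ell$ and $\ell'$ agree up to a factor $3$.

For $\delta=2^{-m}$ these norms thus form a slowly varying metric. By
\cite[Theorem 1.4.10]{hormander} there is a cover of $\R^{d-1}$ by boundedly
overlapping balls
$U_\om=\{\ell:\|\ell-\ell_\om\|_{\ell_\om,\delta}<\frac12\}$, and a partition of
unity $\beta_\om\in C^\infty_c(U_\om)$ whose derivatives of each order are bounded
with respect to $\|\cdot\|_{\ell_\om,\delta}$. All bounds are uniform in $m$.

Let $D_0$ be the projection of $\supp\Phi$ to the first factor. Fix
$\Gamma\in C_c^\infty(\R^{d-1})$ equal to $1$ near all subgradients of $\phi$ at
points of $D_0$. Let $\cW_m$ be the set of $\om$ for which $U_\om$ meets
$\supp\Gamma$. We regard the sets $\cW_m$ as disjoint and call $m$ the level of
$\om$. For bounded $\ell$ the set $S(\ell,\delta)$ contains a ball of radius
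$c\delta$. It follows that the $\ell_\om$, $\om\in\cW_m$, are uniformly bounded,
that all $S(\ell_\om,\delta)$ lie in a fixed ball $D$, and that $\cW_m$ is finite.
By John's theorem there are $x_\om$ and a matrix $A_\om$ with
\[
x_\om+A_\om\B\subset S(\ell_\om,\delta)\subset x_\om+dA_\om\B .
\]
Set $\cA_\om(v,t)=(A_\om v,\ \ell_\om\cdot A_\om v+\delta t)$ and
\[
E_\om=x_\om+\tfrac12A_\om\B,\qquad B_\om=\cA_\om(\B\times[-1,1]),\qquad
X_\om=X(x_\om).
\]
The matrices $A_\om$, $\delta A_\om^{-1}$ and $\delta\cA_\om^{-1}$ are uniformly
bounded.

\begin{lemma}\label{geom}
Let $\om\in\cW_m$ and $x\in E_\om$. Then $M_m(x)\sim A_\om\B$,
$B_m(x)\sim B_\om$, and
\begin{equation}\label{slope}
|\ell-\nabla\phi(x)|\lc2^{(N(x)-m)/2},\qquad\ell\in U_\om .
\end{equation}
For fixed $m$ the sets $E_\om$ have bounded overlap.
\end{lemma}

\begin{proof}
If $v\in\frac12A_\om\B$, then $x\pm v\in S(\ell_\om,\delta)$. Hence
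$q_x(v)\le2\delta$ and $|(\nabla\phi(x)-\ell_\om)\cdot v|\le\delta$. Conversely,
$v\in M_m(x)$ implies $x+v\in S(\ell_\om,3\delta)$. This proves the two
equivalences. It also shows that, in the norm
$p\mapsto\delta^{-1}\sup_{v\in M_m(x)}p\cdot v$, the set $U_\om$ contains a ball of
radius $c$ and lies within distance $C$ of $\nabla\phi(x)$. Now \eqref{slope}
follows from \eqref{ball}. Since this norm does not depend on $\om$ and the $U_\om$
have bounded overlap, a comparison of volumes gives the last assertion.
\end{proof}

{\it Wave packets.} We need an estimate for nonstationary phases which uses only
convexity. Write $\psi_R=R^d\psi(R\,\cdot)$.

\begin{lemma}\label{ibp}
Let $\widehat\psi$ belong to a bounded subset of $C_c^\infty(\R^d)$. Let $\varphi$
be convex on $\R^{d-1}$, and let $b$ be a bounded, compactly supported function of
bounded variation. Suppose that $|\zeta'+\zeta_dp|\ge c(1+|p|)$ whenever
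$\zeta\in\supp\widehat\psi$ and $p$ is a subgradient of $\varphi$ at a point of
$\supp b$. Then, uniformly in $\varphi$, $b$ and $R\ge1$,
\[
\Big\|\int\psi_R\big(\cdot-(x,\varphi(x))\big)b(x)\,dx\Big\|_1
\lc R^{-1}\big(\|\nabla b\|+\|b\|_\infty\,\Delta\varphi(\supp b)\big).
\]
\end{lemma}

\begin{proof}
The subdifferential is upper semicontinuous and convex valued. So the hypothesis
persists, with $c/2$, after a slight mollification, and we may assume that
$\varphi$ and $b$ are smooth. Let $\psi^{p,j}$ have Fourier transform
$-i(\zeta_j+\zeta_dp_j)|\zeta'+\zeta_dp|^{-2}\widehat\psi(\zeta)$. Then
$\psi=\sum_{j<d}(\partial_j+p_j\partial_d)\psi^{p,j}$, and both $\psi^{p,j}$ and
$\nabla_p\psi^{p,j}$ are bounded in $L^1$. With $p=\nabla\varphi(x)$ and
$z=y-(x,\varphi(x))$,
\[
R\,\psi_R(z)=\sum_{j<d}\Big(\partial_jp\cdot(\nabla_p\psi^{p,j})_R(z)
-\partial_{x_j}\big[\psi_R^{p,j}(z)\big]\Big).
\]
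Integrate against $b$, integrate by parts in the second term, and use
$|\nabla^2\varphi|\lc\Delta\varphi$.
\end{proof}

For a symmetric convex body $V\subset\R^d$ with norm $|\cdot|_V$, put
$w_V(y)=|V|^{-1}(1+|y|_V)^{-10d}$. Let $\ell(\xi)=-\xi'/\xi_d$. For $\om\in\cW_m$
let $\sigma_\om$ be the image under $X$ of Lebesgue measure on
$S(\ell_\om,C_02^{-m})$, where $C_0$ is a large constant. It has mass
$O(|E_\om|)$ and is supported in $X_\om+CB_\om$.

\begin{lemma}\label{packets}
There is a decomposition
\[
\mu=\sum_{t\ge0}\Big(J_t+\sum_{m+r=t}\ \sum_{\om\in\cW_m}K_{\om,r}\Big),
\qquad m,r\ge0,
\]
in which the term with index $t>0$ equals $P_t\mu$. Here $\|J_t\|_1\lc2^{-t}$ and
$\widehat J_t$ is supported in $\{|\xi|\le2^t\}$. Moreover
\begin{gather}
\supp\widehat K_{\om,r}\subset
\{2^{m+r-2}\le|\xi|\le2^{m+r},\ \ell(\xi)\in U_\om\cap\supp\Gamma\},\label{K1}\\
|K_{\om,r}|\lc\sigma_\om*w_{2^{-r}B_\om},\label{K2}\\
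\|K_{\om,r}\|_1\lc2^{-r/2}|E_\om| .\label{K3}
\end{gather}
\end{lemma}

Note that for fixed $r$ the sets in \eqref{K1}, with $\om$ of any level, have
bounded overlap.

\begin{proof}
Put $\widehat J_0=\beta_\circ(|\xi|)\widehat\mu$ and
$\widehat J_t=\eta(2^{-t}\xi)(1-\Gamma(\ell(\xi)))\widehat\mu$ for $t>0$. The bound
for $J_t$ follows from Lemma \ref{ibp}.

Let $\chi_\om=\beta_\circ(2^m\phi_{\ell_\om}/C_1)$, regarded as a function on the
graph. We take $C_1\ge10$ so large that $\chi_\om\mu=\mu$ for all $\om\in\cW_0$,
and then take $C_0=2C_1$. For $t>0$ let
\[
G_m=\eta(2^{-t}\xi)\,\Gamma\sum_{\om\in\cW_m}\beta_\om\,\widehat{\chi_\om\mu},
\]
where $\Gamma$ and $\beta_\om$ are evaluated at $\ell(\xi)$. Then
$\widehat{P_t\mu}-\widehat J_t=G_0=G_t+\sum_{m<t}(G_m-G_{m+1})$. Accordingly, for
$\om\in\cW_m$ we define
\begin{align*}
\widehat K_{\om,0}&=\eta(2^{-m}\xi)\,\Gamma\beta_\om\,\widehat{\chi_\om\mu}
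&&(m>0),\\
\widehat K_{\om,r}&=\sum_{\om'\in\cW_{m+1}}\eta(2^{-m-r}\xi)\,
\Gamma\beta_\om\beta_{\om'}\,
\big(\widehat{\chi_\om\mu}-\widehat{\chi_{\om'}\mu}\big)&&(r>0),
\end{align*}
and $K_{\om,0}=0$ if $m=0$. This gives the decomposition and \eqref{K1}.

Let $\delta=2^{-m}$. If $U_{\om'}$ meets $U_\om$, their norms are comparable. So
only $O(1)$ indices $\om'$ contribute, and by \eqref{slow} the cutoffs are
supported in $S(\ell_\om,C_0\delta)$. Introduce the variable
$\zeta=2^{-r}\cA_\om^T\xi$, that is,
\[
\zeta_d=2^{-m-r}\xi_d,\qquad
\zeta'=-\zeta_d\,\delta^{-1}A_\om^T(\ell(\xi)-\ell_\om).
\]
Each of the smooth multipliers above becomes a function $\widehat\psi(\zeta)$ in a
bounded subset of $C^\infty_c$, supported where $|\zeta_d|\approx1$. This proves
\eqref{K2}, and \eqref{K3} for $r=0$.

Now let $r>0$. The substitution $x=x_\om+A_\om z$ turns the surface, up to a
translation, into the image under $\cA_\om$ of the graph of
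$\varphi(z)=\delta^{-1}\phi_{\ell_\om}(x)$. Let $\ell=\ell(\xi)\in U_\om\cap U_{\om'}$.
By \eqref{slow}, $\chi_\om=\chi_{\om'}=1$ on $S(\ell,\delta)$. Hence
$\phi_\ell(x)\ge\delta$ on the support of $\chi_\om-\chi_{\om'}$. If $p$ is a
subgradient of $\phi$ at such a point, then
$(p-\ell)\cdot(x-x_\ell)\ge\phi_\ell(x)$, and \eqref{norm} gives
$\|p-\ell\|_{\ell,\delta}\ge1$. For the corresponding subgradient $\tilde p$ of
$\varphi$ we obtain
\[
|\zeta'+\zeta_d\tilde p|=|\zeta_d|\,\delta^{-1}|A_\om^T(p-\ell)|\gc1 .
\]
As $|\zeta'|\lc1\approx|\zeta_d|$, the left side is also $\gc1+|\tilde p|$.

The convex set $G=\{\varphi\le C_0\}$ satisfies $\B\subset G\subset C\B$. Let
$\vartheta=2^{-r/2}$ and $G'=(1-\vartheta)G$, so that
$|G\setminus G'|\lc\vartheta$. Near $G'$ we have
$|\nabla\varphi|\lc\vartheta^{-1}$. Integrating $\partial_j^2\varphi$ along lines
gives $\Delta\varphi(G')\lc\vartheta^{-1}$. Since
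$\nabla\phi=\ell_\om+\delta A_\om^{-T}\nabla\varphi$, the function
$b=1_{G'}(\chi_\om-\chi_{\om'})\Phi(x,\nabla\phi)$ of $z$ satisfies
$\|\nabla b\|\lc\vartheta^{-1}$. We apply Lemma \ref{ibp} with $R=2^r$ and estimate
the contribution of $G\setminus G'$ trivially. The result is
$\|K_{\om,r}\|_1\lc|\det A_\om|(2^{-r}\vartheta^{-1}+\vartheta)$, which is
\eqref{K3}.
\end{proof}

\section{Proof of Theorem \ref{convex}: the weak type inequality}\label{sweak}

We complete the proof of Theorem \ref{graph} by establishing \eqref{goal}. For a
kernel $K$ write $K^k=2^{-kd}K(2^{-k}\cdot)$.

\medskip
{\it Nested convex sets.} Let $g$ be a finite sum of positive point masses and let
$u=w_V*g$. Tile $\R^d$ by translates $T$ of a parallelepiped $\sim V$. Then
\begin{equation}\label{tile}
\sup_Tu\lc\inf_Tu,\qquad g(T)\lc|T|\inf_Tu .
\end{equation}
Let $g'$ be the restriction of $g$ to $\{u\le\alpha\}$ and let $g''=g-g'$. Summing
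over the tiles, we get
\begin{equation}\label{split}
w_V*g'\lc\min(u,\alpha),\qquad
\int(w_V*g'')^{1/2}\lc\int_{u>c\alpha}u^{1/2}.
\end{equation}

\begin{lemma}\label{count}
Let $V_k$ be an increasing sequence of symmetric convex bodies in $\R^d$. Let
$N\ge1$, and let $\Lambda_k>0$ satisfy $\Lambda_{k+n}\le2^{N-\eps n}\Lambda_k$ for
$n\ge0$. Put $H_k=\Lambda_k\,w_{V_k}*g$. Then
\begin{equation}\label{counta}
\sum_k\Lambda_k^{-1}|\{H_k>\alpha\}|\lc2^N\alpha^{-1}\|g\|,\qquad\alpha>0 .
\end{equation}
If $\tau\ge1$ and $Z(y)$ is the number of $k$ with
$2^{-\tau}\le H_k(y)\le2^\tau$, then
\begin{equation}\label{countb}
\int\big(Z-C(\tau+N)\big)_+\,dg\lc2^{-\tau}\|g\| .
\end{equation}
The constants depend only on $d$ and $\eps$.
\end{lemma}

\begin{proof}
We may restrict $k$ to a finite interval. First replace $w_{V_k}$ by
$|V_k|^{-1}1_{V_k}$. Consider the translates $T$ of the sets $V_k$ with
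$g(T)>\alpha|T|/\Lambda_k$. Select a maximal disjoint family of them, in order of
decreasing $k$. Each point of $\{H_k>\alpha\}$ lies in the triple of a selected $T$
with index $k(T)\ge k$. So the sum in \eqref{counta} is at most
\[
3^d\sum_T|T|\sum_{k\le k(T)}\Lambda_k^{-1}
\lc2^N\sum_T|T|\Lambda_{k(T)}^{-1}\le2^N\alpha^{-1}\|g\| .
\]
Since $w_V\lc\sum_{i\ge0}2^{-9di}|2^iV|^{-1}1_{2^iV}$, we obtain \eqref{counta} by
applying this to the sets $2^iV_k$ at the heights $c2^i\alpha$.

Let $n_0=\lceil(3\tau+2N)/\eps\rceil$. Then $(Z(y)-n_0)_+$ is at most the number of
pairs $k\le k'-n_0$ for which $y$ lies in
$\{H_k\le2^\tau\}\cap\{H_{k'}\ge2^{-\tau}\}$. Use the tiling associated with $V_k$.
A tile $T$ meeting this set has $g(T)\lc2^\tau\Lambda_k^{-1}|T|$, by \eqref{tile}.
Since $V_k\subset V_{k'}$, it is contained in $\{H_{k'}>c2^{-\tau}\}$. Hence
\[
\int(Z-n_0)_+\,dg\lc2^{\tau+N-\eps n_0}
\sum_{k'}\Lambda_{k'}^{-1}|\{H_{k'}>c2^{-\tau}\}| ,
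\]
and \eqref{countb} follows from \eqref{counta}.
\end{proof}

{\it Two estimates for a single atom.} The first allows us to sum many frequencies
without loss.

\begin{lemma}\label{tree}
Let $k>L(Q)$ and $r\ge0$. Let $\mathcal U$ be a finite set of indices $\om$, each of
level at least $k-L(Q)$. Let $E'_\om\subset E_\om$ satisfy
$|E'_\om|\ge\frac12|E_\om|$. Then
\[
\Big\|\sum_{\om\in\mathcal U}a_Q*K^k_{\om,r}\Big\|_1
\lc2^{-r/8}\Big|\bigcup_{\om\in\mathcal U}E'_\om\Big| .
\]
\end{lemma}

\begin{proof}
By scaling we may take $k=0$. In order of increasing level, select a maximal
subfamily for which the $E'_\om$ are disjoint. Assign each $\om$ to a selected
$\om_*$, of no larger level, such that $E'_\om\cap E'_{\om_*}\ne\emptyset$. Fix
$\om_*$, mark the objects attached to it with a star, and let $\cT$ be the set of
indices assigned to it. We can divide $3Q$ into cubes of side $\delta=2^{-m_*}$.
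It therefore suffices to prove
\begin{equation}\label{treeest}
\Big\|\sum_{\om\in\cT}b*K_{\om,r}\Big\|_1\lc2^{-r/8}|E_*|\,\delta^{d/2}\|b\|_2
\end{equation}
for $b$ supported in the cube of side $\delta$ centered at $0$.

Apply Lemma \ref{geom} at a point of $E_\om\cap E_*$. For $\om\in\cT$ this gives
$B_\om\subset CB_*$, $X_\om-X_*\in CB_*$ and $E_\om\subset x_*+CA_*\B$. In
particular, for each $m$,
\begin{equation}\label{pack}
\sum_{\om\in\cT\cap\cW_m}|E_\om|\lc|E_*| .
\end{equation}
Let $W(y)=(1+|\cA_*^{-1}y|^2)^d$. Then $\|W^{-1}\|_2^2\approx\delta|E_*|$,
$W(y+z)\lc W(y)W(z)$ and $W(y)\lc(1+|y|/\delta)^{2d}$. As $W$ is a polynomial,
multiplication by $W(\cdot-X_*)$ does not enlarge Fourier supports. Put
$b_m=\widetilde P_{m+r}b$ and $\widetilde K_\om=W(\cdot-X_*)|K_{\om,r}|$. By the
Cauchy--Schwarz inequality and \eqref{K1}, the square of the left side of
\eqref{treeest} is
\begin{equation}\label{treecs}
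\lc\delta|E_*|\sum_{m\ge m_*}\ \sum_{\om\in\cT\cap\cW_m}
\big\|(W|b_m|)*\widetilde K_\om\big\|_2^2 .
\end{equation}
By \eqref{K2}, $W(\cdot-X_*)^2|K_{\om,r}|$ is dominated by the convolution of
$\sigma_\om$ with a function of integral $O(1)$. Together with \eqref{K3} and the
Cauchy--Schwarz inequality, this gives
$\|\widetilde K_\om\|_1\lc2^{-r/4}|E_\om|$. It also shows that the integral of
$\widetilde K_\om$ over any cube of side $\delta$ is $O(\delta^{d-1})$. If $v$ is
supported in such a cube, then
$|v*\widetilde K_\om|^2\lc\delta^{d-1}|v|^2*\widetilde K_\om$. Decomposing $W|b_m|$
into pieces of this kind, we find
\[
\big\|(W|b_m|)*\widetilde K_\om\big\|_2^2
\lc2^{-r/4}\delta^{d-1}|E_\om|\,\big\|(1+|y|/\delta)^{3d}b_m\big\|_2^2 .
\]
Finally $\sum_{m\ge m_*}\|(1+|y|/\delta)^{3d}b_m\|_2^2\lc\|b\|_2^2$. Here one uses
Plancherel's theorem for $|y|\le d\delta$, and the decay of the kernels of
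$\widetilde P_{m+r}$ elsewhere. Now \eqref{pack} and \eqref{treecs} give
\eqref{treeest}.
\end{proof}

The second estimate gives a gain at high frequencies, on average over the
directions. It is important that the majorant does not depend on $k$.

\begin{lemma}\label{gain}
For $n\ge1$ let $D_n=\{x\in D:N(x)\le\eps n/8\}$. There are functions
$0\le\gamma_{Q,n}\lc1$ with $\int_{D_n}\gamma_{Q,n}\lc2^{-cn}$ and the following
property. If $k>L(Q)$, $0\le r\le n/8$, $m=k-L(Q)+n-r$ and $\om\in\cW_m$, then
\[
\|a_Q*K^k_{\om,r}\|_1\lc|E_\om|\,\gamma_{Q,n}(x),\qquad x\in E_\om\cap D_n .
\]
\end{lemma}

\begin{proof}
Let $L=L(Q)$. By \eqref{K1} and \eqref{slope}, on the Fourier support of
$K^k_{\om,r}$ we have $|\xi_d|\approx2^{n-L}$ and
$|\ell(\xi)-\nabla\phi(x)|\lc2^{-n/4}$. So for suitable $C$ and
$\tilde\eta\in C_c^\infty(\R\setminus\{0\})$ the multiplier
\[
\tilde\eta(2^{L-n}\xi_d)\,
\beta_\circ\big(C^{-1}2^{L-3n/4}|\xi'+\xi_d\nabla\phi(x)|\big)
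\]
equals $1$ there. Let $\Pi_x$ be the corresponding operator and put
$\gamma_{Q,n}(x)=\|\Pi_xa_Q\|_1$. The asserted inequality follows from \eqref{K3}.
The kernel of $\Pi_x$ is bounded in $L^1$ and has mass $O(2^{-n})$ outside
$\{|y|\le2^L\}$. Hence $\gamma_{Q,n}\lc1$, and
$\gamma_{Q,n}(x)\lc|Q|^{1/2}\|\Pi_xa_Q\|_2+2^{-n}$. By the Cauchy--Schwarz
inequality and Plancherel's theorem, it remains to show that
\[
Y=\{x\in D_n:|\nabla\phi(x)-\ell|\le C2^{-n/4}\}
\]
has measure $O(2^{-cn})$, uniformly in $\ell$. We may assume that $\ell$ is bounded.

Let $j=\lfloor n/4\rfloor$. Since
$\phi_\ell(x)\le(\nabla\phi(x)-\ell)\cdot(x-x_\ell)$, we have
$Y\subset S:=S(\ell,C2^{-j})$. Let $z+A\B$ be the John ellipsoid of $S$. If $0<t<1$
and $x\in Y$ lies in $z+(1-t)(S-z)$, then $x+tA\B\subset S$. This implies
$M_j(x)\supset ctA\B$, and by \eqref{shrink}
\[
t^{d-1}|S|\lc\Lambda_j(x)\lc2^{-\eps n/8}.
\]
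Thus $Y$ lies in a boundary layer of $S$, and $|Y|\lc t|S|$ with
$t=C(2^{-\eps n/8}/|S|)^{1/(d-1)}$. (This is trivial if $t\ge1$.) Since
$|S|\lc1$, the lemma follows.
\end{proof}

{\it Classification of the terms.} Insert Lemma \ref{packets} into $F_k$. The series
in $t$ converges in $L^2$, so we may truncate it. The cancellation of $a_Q$ gives
$\|a_Q*J_t^k\|_1\lc2^{-t}\min(1,2^{t+L(Q)-k})$, which is summable over $t\ge0$ and
$k>L(Q)$. We are left with the terms
\[
\la_Q\,a_Q*K^k_{\om,r},\qquad k>L=L(Q),\quad\om\in\cW_m,\quad r\ge0 .
\]
Let the integer $N_\om$ be a median of $N$ on $E_\om$. Then
\[
E^+_\om=E_\om\cap\{N\ge N_\om\},\qquad E^-_\om=E_\om\cap\{N\le N_\om\}
\]
both have measure at least $\frac12|E_\om|$. To each term we attach the numbers
\[
n=m+r-(k-L),\qquad \tau=N_\om+r+|n| .
\]
Its frequency is about $2^{n-L}$. Put $g_L=\sum_{L(Q)=L}\la_Q\delta_{c_Q}$ and
\[
h_{L,k,\om}=|E_\om|\,w_{2^kB_\om}*g_L,\qquad
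H^x_{L,k}=\Lambda_{k-L}(x)\,w_{2^kB_{k-L}(x)}*g_L .
\]
The bodies $2^kB_{k-L}(x)$ increase with $k$. So Lemma \ref{count} applies to
$H^x_{L,k}$ for fixed $x$ and $L$. Since $|m-(k-L)|\le\tau$, Lemma \ref{geom} gives
\begin{equation}\label{compare}
2^{-C\tau}H^x_{L,k}\le h_{L,k,\om}\le2^{C\tau}H^x_{L,k},\qquad
|E_\om|\ge2^{-C\tau}\Lambda_{k-L}(x)
\end{equation}
for $x\in E_\om$. As $2^kB_\om$ contains a ball of radius $c2^{L-n+r}$, \eqref{K2}
gives
\begin{equation}\label{point}
|a_Q*K^k_{\om,r}|\le2^{C\tau}|E_\om|\,w_{2^kB_\om}(\cdot-c_Q-2^kX_\om).
\end{equation}
Let $C_*$ be a large constant. We call a term {\it light} if
$h_{L,k,\om}(c_Q)\le2^{-C_*\tau}$, {\it heavy} if
$h_{L,k,\om}(c_Q)>2^{C_*\tau}$, and {\it intermediate} otherwise.

\medskip
{\it Light and heavy terms.} Fix the values of $n$, $r$ and $N_\om$, and hence of
$\tau$. The sums below run over the corresponding triples $(L,k,\om)$. For given
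$k$, each of $L$ and $m$ determines the other. Average \eqref{compare} over
$x\in E^-_\om$, where $N(x)\le\tau$. The bounded overlap of the $E_\om$ and
\eqref{counta} then yield
\begin{align*}
\sum_{L,k,\om}|\{h_{L,k,\om}>\alpha\}|
&\le2^{C\tau}\int_{D\cap\{N\le\tau\}}\sum_{L,k}
\frac{|\{H^x_{L,k}>2^{-C\tau}\alpha\}|}{\Lambda_{k-L}(x)}\,dx\\
&\le2^{C'\tau}\alpha^{-1}\|\la\|
\end{align*}
for all $\alpha>0$. Let $u'_{k,\om}$ and $u''_{k,\om}$ be the sums over $Q$ of the
light and of the heavy terms. By \eqref{K1}, \eqref{point}, \eqref{split} and the
last inequality,
\begin{align*}
\sum_k\Big\|\sum_\om u'_{k,\om}\Big\|_2^2
&\le2^{C\tau}\sum_{L,k,\om}\int\min(h_{L,k,\om},2^{-C_*\tau})^2
\le2^{(C''-C_*)\tau}\|\la\|,\\
\sum_{k,\om}\int|u''_{k,\om}|^{1/2}
&\le2^{C\tau}\sum_{L,k,\om}\int_{h_{L,k,\om}>c2^{C_*\tau}}h_{L,k,\om}^{1/2}
\le2^{(C''-C_*/2)\tau}\|\la\| .
\end{align*}
The constant $C''$ does not depend on $C_*$, and we take $C_*=2C''+2$. Now sum over
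the values of $n$, $r$ and $N_\om$. For the light terms we use the triangle
inequality in $L^2(\ell^2)$, and for the heavy terms the subadditivity of
$t^{1/2}$. By Chebyshev's inequality both contributions satisfy \eqref{goal}.

\medskip
{\it Intermediate terms.} Let $F_k^{\rm int}$ be the sum of the intermediate terms
in $F_k$. It remains to show that
\begin{equation}\label{inter}
\sum_k\|F_k^{\rm int}\|_1\lc\|\la\| .
\end{equation}
Let $Z_Q(x,t)$ be the number of $k>L(Q)$ with
$|\log_2H^x_{L(Q),k}(c_Q)|\le t$. By \eqref{countb}, for $t\ge1$ and any numbers
$0\le\gamma_Q\lc1$,
\begin{equation}\label{window}
\sum_Q\la_Q\gamma_QZ_Q(x,t)\lc(t+N(x))\sum_Q\la_Q\gamma_Q+2^{-t}\|\la\| .
\end{equation}
By \eqref{compare}, the index $k$ of an intermediate term is counted in
$Z_Q(x,C\tau)$ for every $x\in E_\om$. We divide the terms into three classes.

(i) $n<r$. By \eqref{K3}, and by the cancellation of $a_Q$ if $n<0$,
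\[
\|a_Q*K^k_{\om,r}\|_1\lc2^{-r/2}\min(1,2^n)|E_\om|\lc2^{-(r+|n|)/4}|E^+_\om| .
\]
On $E^+_\om$ we have $\tau\le N(x)+r+|n|$. So for fixed $n$ and $r$ the contribution
to \eqref{inter} is at most a constant times
\begin{multline*}
2^{-(r+|n|)/4}\int_D\sum_Q\la_QZ_Q\big(x,C(N(x)+r+|n|)\big)\,dx\\
\lc2^{-(r+|n|)/4}\|\la\|\int_D(N(x)+r+|n|)\,dx .
\end{multline*}
This is summable, because $N\in L^1(D)$.

(ii) $r\le n\le8(N_\om+r)/\eps$. Here $m\ge k-L$, and $\tau\lc N(x)+r$ on
$E^+_\om$. For fixed $Q$, $k$ and $r$ we apply Lemma \ref{tree}, with
$E'_\om=E^+_\om$, to all terms of this class at once. For fixed $r$ the
contribution to \eqref{inter} is then at most a constant times
\[
2^{-r/8}\int_D\sum_Q\la_QZ_Q\big(x,C(N(x)+r)\big)\,dx
\lc2^{-r/8}\|\la\|\int_D(N(x)+r)\,dx ,
\]
which is summable as well.

(iii) $n>8(N_\om+r)/\eps$. Here $E^-_\om\subset D_n$, $r\le n/8$ and $\tau\le2n$. By
Lemma \ref{gain} and \eqref{window}, the contribution for fixed $n$ and $r$ is at
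most a constant times
\[
\int_{D_n}\sum_Q\la_Q\gamma_{Q,n}(x)Z_Q(x,Cn)\,dx\lc(n2^{-cn}+2^{-n})\|\la\| .
\]
We sum over $r\le n/8$ and over $n$.

This proves \eqref{inter}, and with it Theorems \ref{graph} and \ref{convex}. \qed

\section{Proof of Theorem \ref{sharp}}\label{ssharp}

We construct arcs of length about $l_i$ and curvature about $\kappa_i$. For a
suitable test function, the $i$-th arc produces large averages at about
$\log(1/\kappa_i)$ scales. The point is to make all these averages have the same
height. The arcs are slightly bent polygons with Farey slopes, of the kind
introduced by Jarn\'\i k \cite{jarnik}.

\medskip
{\it The body.} For $i\ge i_0$, with $i_0$ large and $c_0$ small, put
\begin{gather*}
m_i=2^{20^i},\qquad\kappa_i=m_i^{-24},\qquad\theta_i=\tfrac1{10}-2^{-i},\\
u_i=c_0\min\{\varrho(\kappa_i/2),20^{-i}\},\qquad l_i=u_i-u_{i+1}.
\end{gather*}
The intervals $I_i=[\theta_i-m_i^{-1},\theta_i+m_i^{-1}]$ are disjoint subsets of
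$[0,\frac18]$. Our hypothesis gives $\sum20^i\varrho(\kappa_i/2)=\infty$. Hence
$\sum20^iu_i=\infty$, and so $\sum20^il_i=\infty$. Discard the $i$ with $l_i=0$,
and divide the others into finite blocks $\cI$ such that the sums
$\sum_{i\in\cI}20^il_i$ are unbounded. For each block we choose an integer $n$,
sufficiently large in terms of the block, and put $J=n^2$.

Let $i\in\cI$ and $m=m_i$. The set
\[
\Theta_i=\bigcup_{b=0}^{m^8}\big(\theta_i+bm^{-11}+[0,m^{-13}/100]\big)\subset I_i
\]
has measure $\approx m^{-5}$. Farey fractions are equidistributed. So for large $n$
the set $\Theta_i$ contains $\gc Jm^{-9}$ reduced fractions $p/q$ with
$n/m^2\le q\le2n/m^2$. Any two of them differ by at least $m^4/(4J)$. Choose
$\lfloor l_iJm^{-10}\rfloor$ of these fractions. Form the convex polygonal arc with
these slopes, in which each edge has horizontal length $m^{10}/J$. Replace each edge
by the parabolic arc with the same endpoints and second derivative $\kappa_i$; we
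still call it an edge. Along an edge the slope varies by $m^{-14}/J$, so the
resulting arc $\Gamma_i$ is convex.

Join all the $\Gamma_i$ in order, starting from $(0,-1)$. Continue the curve in both
directions to the graph of a convex function $\phi$, with $\phi''=1$ on the added
parts. Let
\[
\Omega=\{y\in\R^d:y_2\ge\phi(y_1),\ |y|\le2\}.
\]
Over $\Gamma_i$ we have $\kappa_i/2\le\kappa\le\kappa_i$, and on the rest of the
boundary $\kappa\gc1$. Let $t$ be small and let $i$ be the least index with
$\kappa_i/2<t$. Then $\sigma\{\kappa<t\}\le Cu_i\le\varrho(t)$.

For $d=2$, let $\nu$ be obtained from $\sigma$ by removing the arcs with
$\kappa_i<1/R$. Then $\|\sigma-\nu\|\le\varrho(1/R)$, and $\nu$ is arclength on a
convex arc of curvature $\gc1/R$. Van der Corput's lemma gives
$|\widehat\nu(\xi)|\lc R^{1/2}|\xi|^{-1/2}$. So $\nu\in\mathfrak S(R)$ and
$e_\sigma(R)\le\varrho(1/R)$ for large $R$.

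\medskip
{\it The test function.} Let $d=2$ and fix a block $\cI$. With integers $a,c$, put
\[
\cC_i=\{(am_i^{12},\ am_i^{12}\theta_i+cm_i):0\le a\le2m_i,\ 0\le c\le3m_i^9\},
\qquad\cC=\sum_{i\in\cI}\cC_i .
\]
The diameter of $\sum_{i<j}\cC_i$ is at most $m_j^{0.7}$. Hence the sum is direct
and has the following property.

\smallskip
$(*)$ Let $g\ne g'$ in $\cC$, and let $j$ be the largest index at which their
components differ. Let $v$ be a vector within distance $3$ of $g-g'$. If the $j$-th
components have the same $a$, then $|v_2|>|v_1|$. Otherwise the slope of $v$ lies in
$I_j$.
\smallskip

Let $\mathcal Z=n\Z^2\cap J(\cC+[0,1]^2)$ and
\[
f=\sum_{z\in\mathcal Z}\big(1_{z+[0,1]^2}-1_{z+[0,1]\times[-1,0]}\big).
\]
Then $\|f\|_{H^1}\lc\#\mathcal Z\lc J\,\#\cC$. Implicit constants will not depend
on the block.

Fix $i\in\cI$, write $m=m_i$, and let $k$ be such that $u=2^km^{-2}J^{-2}$ lies in
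$[10,m]$. There are $\approx20^i$ such $k$. Let $e$ be an edge in the middle third
of $2^k\Gamma_i$, whose chord has slope $p/q$. It has horizontal length $um^{12}J$,
and its vertical distance from the chord is at most
$\kappa_i2^k(m^{10}/J)^2\le1/m$.

Call $g\in\cC$ initial if its $i$-th component has $a=0$ and $c\le m^9$. There are
$\approx\#\cC/m$ initial points. By $(*)$ the associated parallelograms
\[
T_g=J\big\{g+(x,\tfrac pqx+v):0\le x\le m^{13},\ \tfrac14\le v\le\tfrac12\big\}
\]
are disjoint. Let $Y_e$ be the set of $y$ for which the left endpoint $w$ of $y-e$
lies in one of the $T_g$ and satisfies
\[
w_2-\tfrac pqw_1\in\tfrac nq\Z+[\tfrac14,\tfrac12].
\]
Since $n/q\approx m^2$, we have $|Y_e|\approx J^2m^{10}\#\cC$.

The lattice $n\Z^2$ lies on the lines $z_2-\frac pqz_1\in\frac nq\Z$. On each of
these lines its points have horizontal spacing $nq\approx J/m^2$. Let $y\in Y_e$.
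The arc $y-e$ runs just above one such line. It misses the squares on which $f<0$,
and it crosses the squares $z+[0,1]^2$ along this line from left to right. Let $b$
be the index of the interval of $\Theta_i$ containing $p/q$. For initial $g$, the
points $g'=g+a(m^{12},m^{12}\theta_i+bm)$ with $0\le a\le2m$ belong to $\cC$. If
$w\in T_g$, the line crosses at least $u-2$ of the large squares $J(g'+[0,1]^2)$
from left to right, within the horizontal range of $y-e$. Therefore
\begin{equation}\label{height}
\int_ef(y-X)\,d\sigma_k(X)\gc2^{-k}um^2=J^{-2},\qquad y\in Y_e .
\end{equation}

We claim that for most $y\in Y_e$ no other part of $2^k\partial\Omega$ meets
$y-\supp f$. Suppose that $X\in e$ and $X'\in2^k\partial\Omega\setminus e$ both lie
in $y-\supp f$. Then $(X-X')/J$ is within distance $3$ of some $g-g'$ with
$g,g'\in\cC$. In particular $|X-X'|\le C_\cI J$, whereas $2^k\ge J^2$. If $J$ is
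large, it follows that $X'\in2^k\Gamma_i$, so that $X-X'$ has slope in $I_i$. By
$(*)$, the components of $g$ and $g'$ with index greater than $i$ agree. Hence
$|X_1-X_1'|\le3m^{13}J$, and $X'$ lies on one of at most $m$ edges $e'$ near $e$.

Let $p'/q'$ be the slope belonging to such an $e'$. If $e'$ meets $y-\supp f$, then
$y_2-\frac{p'}{q'}y_1$ lies in a fixed translate of $\frac n{q'}\Z+[0,3]$. The set
$Y_e$ is a disjoint union of segments of slope $p/q$ and horizontal length
$m^{13}J$. Along each of them $y_2-\frac{p'}{q'}y_1$ changes linearly by at least
$m^{17}/4$, while $n/q'\approx m^2$. So $e'$ affects a fraction $O(m^{-2})$ of
$Y_e$, and all the $e'$ together a fraction $O(1/m)$. This proves the claim. Let
$Y'_e$ be the unaffected part of $Y_e$.

For fixed $k$ the sets $Y'_e$ are disjoint by their definition. They lie within
$C_\cI J$ of $2^k\partial\Omega$, and $0$ is an interior point of $\Omega$, so they
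are disjoint for different $k$ as well. There are $\approx l_iJm^{-10}$ edges for
each pair $(i,k)$. By \eqref{height},
\[
J^{-2}\,|\{\sM f>cJ^{-2}\}|\gc J\,\#\cC\sum_{i\in\cI}20^il_i
\gc\|f\|_{H^1}\sum_{i\in\cI}20^il_i .
\]
The last sum is unbounded as $\cI$ varies. Thus \eqref{weak} fails.

If $d\ge3$, we test on $f(y_1,y_2)1_{[-T,T]^{d-2}}(y_3,\dots,y_d)$ and let
$T\to\infty$. This replaces $\sigma$ by its projection to the $(y_1,y_2)$-plane.
Near the arcs $\Gamma_i$ the projection is the sum of a measure comparable to
arclength and a bounded density. On $Y_e$ the latter contributes
$O(2^{-2k}\#\mathcal Z)\le C_\cI J^{-3}$, so the argument is unchanged. \qed

\section{Proof of Proposition \ref{nonconvex}}\label{snon}

The surface is a bounded piece of $\{(s,t,s^2+\varphi(t))\}$. We let $\mu$ be a
nonnegative smooth compactly supported density on it which is positive for
$(s,t)\in[0,3]\times[0,1]$. The function $\varphi$ is
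$\sum_{i\ge1}2^{-K_i}\varphi_i$. Here $\varphi_i\in C_c^\infty(2^{-i},2^{1-i})$
takes each of the values $1,\dots,2^{M_i}$ on a set of measure at least
$2^{-i-M_i-1}$. The integers $M_i$ are specified below. Given $M_i$, we choose the
positive integer $K_i$ so that $\|2^{-K_i}\varphi_i\|_{C^{i+1}}\le c\,2^{-i}$. Then
$\varphi$ is smooth, and the mean curvature is positive if $c$ is small.

Fix $i$, write $M=M_i$ and $K=K_i$, and let $T$ be very large. Let $f^+$ be the
characteristic function of
\[
\{|y_1|\le\tfrac1{10},\ \ |y_2|,|y_3|\le T,\ \ \operatorname{dist}(y_3,2^M\Z)\le1\}.
\]
Let $P=C2^i$, with $C$ a large integer, and put
$f^-=P^{-1}\sum_{a=1}^Pf^+(\cdot-ae_3)$. Then $\|f^+\|_1\approx2^{-M}T^2$. Cutting
$f^+$ into pieces of unit size shows that $\|f^+-f^-\|_{H^1}\le C_i\|f^+\|_1$, with
$C_i$ independent of $M$, $K$ and $T$. For $k=K+j$ with $\log_2P<j\le M$, let
\[
Y_k=\{2^k\le y_1<2^{k+1},\ \ |y_2|,|y_3|\le T/2,\ \
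\operatorname{dist}(y_3-2^{-k}y_1^2,2^j\Z)<\tfrac12\}.
\]
These sets are disjoint, and $|Y_k|\approx2^KT^2$.

Let $y\in Y_k$ and $|2^ks-y_1|\le\frac1{10}$. Then $y_3-2^ks^2-2^jq$ is within
distance $1$ of $2^M\Z$ for $2^j$ of the values $q=1,\dots,2^M$. Hence
$f^+*\mu_k\ge h:=c\,2^{-K-M-i}$ on $Y_k$, and $h|Y_k|\approx2^{-i}\|f^+\|_1$. On the
other hand the translates $Y_k-ae_3$, $1\le a\le P$, are disjoint. Thus
\[
\int_{Y_k}f^-*\mu_k\le P^{-1}\|\mu\|\,\|f^+\|_1\le h|Y_k|/4 .
\]
So $(f^+-f^-)*\mu_k\ge h/2$ on at least half of $Y_k$. The constant in \eqref{weak}
is therefore $\gc C_i^{-1}2^{-i}(M_i-\log_2P)$. We choose $M_i$ so that this tends to
infinity. \qed

\end{document}
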